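# Exact pseudorapidity spectra and unique source configuration in the multisource thermal model for Xe–Xe collisions at $\sqrt{s_{NN}}=5.44$ TeV

Claude

*Autonomous unpublished manuscript*

**Abstract:** The multisource thermal model with Tsallis statistics is solved with exact kinematics for massive particles, and then inverted. The multiplicity in a pseudorapidity window is given by the thermal yield at a shifted particle mass. From this formula we prove that the charged-particle density $dN/d\eta$ on any interval determines the whole rapidity distribution of the sources. For symmetric cylinders and leading-particle sources, this holds even when the temperatures, Tsallis parameters, masses and abundances are unknown. The midrapidity $p_T$ spectra have exactly one degeneracy, and one window multiplicity removes it. With a data error $\varepsilon$, the worst-case error of a general bounded symmetric configuration is of exact order $1/\ln(1/\varepsilon)$. The mass correction is evaluated for central Xe–Xe collisions.

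## 1. Introduction

The longitudinal extent of the matter formed in a heavy-ion collision carries information on nuclear stopping and on the expansion of the quark–gluon plasma. At the LHC, the bulk spectra of identified hadrons are measured mainly near midrapidity. The longitudinal information therefore comes largely from the pseudorapidity density of unidentified charged particles, which ALICE and CMS have measured for Xe–Xe collisions [1, 2]. Guo, Li and Dong [3] described the ALICE data by placing Tsallis sources [4, 5] on two cylinders and at two leading-particle positions (see also [6]). They read the configuration of the system from the fitted parameters. Their calculation adds the source shift to a rest-frame variable, which gives the true pseudorapidity only for massless particles.

Superpositions of boosted thermal sources have a long history [7]. For Tsallis sources, the $p_T$ integral has been done analytically for $dN/dy$ [8, 9], while $dN/d\eta$ has been computed as a numerical double integral [9, 10]. Other treatments use a saddle point [11] or an effective Jacobian [12]. A recent study relates the multisource model to thermofractals and uses Gaussian rapidity profiles [13]. These works assume a parametric longitudinal profile. Inverse methods have been applied to transverse-mass spectra [14], but we know of no proof that $dN/d\eta$ determines the profile. The difficulty is that, for massive particles, $dN/d\eta$ is not a convolution in rapidity and mixes several species.

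In this work, the momentum integral is done exactly. The result reduces the massive problem to the massless one, followed by a Volterra equation with an explicit solution. We then establish what the $p_T$ and $\eta$ spectra determine, and how accurately. The results are analytic, and no new fit to data is made.

## 2. The particle spectra in the multisource thermal model with exact kinematics

Each source emits finitely many species $i$, with masses $m_i>0$. In its rest frame,

$$\frac{dN_i}{d^3p}=f_i(E)=C_i\Big(1+\frac{E}{\lambda_i}\Big)^{-n_i},\qquad \lambda_i=\frac{T_i}{q_i-1},\quad n_i=\frac{q_i}{q_i-1}. \tag{1}$$

We take $1<q_i<3/2$, so that $n_i>3$ and the yield is finite. The invariant spectrum is $F_i(E)=Ef_i(E)$. The species index is dropped where no confusion can arise.

The source rapidity $Y$ has an arbitrary probability distribution $\rho$, which we call the configuration. In Ref. [3], $\rho$ consists of two uniform cylinders and two point sources. The invariant transverse momentum spectrum at $y=0$ is

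$$S_i(m_T)=\int\rho(dY)\,F_i(m_T\cosh Y), \tag{2}$$

and the pseudorapidity density is

$$h(\eta)\equiv\frac{dN}{d\eta}=\frac{2\pi}{\cosh^2\eta}\sum_i\int\rho(dY)\int_0^\infty\frac{p^2dp}{E}\,F_i(E\cosh Y-p\sinh Y\tanh\eta). \tag{3}$$

We shall express Eq. (3) through the yield that the source would have if the particle mass were $M$,

$$\mathcal N(M)=4\pi\int_0^\infty p^2f\big(\sqrt{p^2+M^2}\big)\,dp .$$

A partial integration turns this into $(4\pi Cn/3\lambda)\int_M^\infty(E^2-M^2)^{3/2}(1+E/\lambda)^{-n-1}dE$. The substitution $t=(\lambda+M)/(\lambda+E)$ gives Euler's integral, so

$$\mathcal N(M)=\frac{4\pi Cn\lambda^n}{3(\lambda+M)^{n-3}}\,B\Big(n-3,\frac52\Big)\,{}_2F_1\Big(-\frac32,\,n-3;\,n-\frac12;\,\frac{\lambda-M}{\lambda+M}\Big). \tag{4}$$

Hypergeometric forms of the Tsallis thermodynamic variables were obtained earlier in Ref. [15].

The total multiplicity is $N=\sum_i\mathcal N_i(m_i)$. We define

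$$\Psi(W)=\frac{1}{N(1+W)}\sum_i\mathcal N_i\big(m_i\sqrt{1+W}\big),\qquad \Psi(0)=1. \tag{5}$$

With $c=\sqrt{1+W}$, the substitution $p=m_ic\sinh t$ gives

$$N\Psi=2\pi\sum_i m_i^2\int_{-\infty}^{\infty}\sinh^2t\;F_i(m_ic\cosh t)\,dt=4\pi\sum_i\int_{m_i}^\infty\sqrt{E^2-m_i^2}\;F_i(cE)\,dE. \tag{6}$$

We differentiate the first form and integrate by parts in $t$. The boundary terms vanish because $n_i>3$, and

$$N\Psi'(W)=-\frac{\pi}{c^2}\sum_i m_i^2\int_{-\infty}^{\infty}\cosh 2t\;F_i(m_ic\cosh t)\,dt. \tag{7}$$

Now consider one source with any four-velocity $(u^0,\mathbf u)$, and a unit vector $\mathbf e$. Put $u_\parallel=\mathbf u\cdot\mathbf e$ and $W=\mathbf u^2-u_\parallel^2$. Then $u^0=c\cosh r_0$ and $u_\parallel=c\sinh r_0$ for some $r_0$. The momenta along $\mathbf e$ and $-\mathbf e$ together form the line $\mathbf p=m\,\mathbf e\sinh r$, with $-\infty<r<\infty$. On this line the rest-frame energy is $mc\cosh(r-r_0)$. Hence

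$$\frac{dN}{d\Omega}(\mathbf e)+\frac{dN}{d\Omega}(-\mathbf e)=\sum_i m_i^2\int_{-\infty}^\infty\sinh^2(t+r_0)\,F_i(m_ic\cosh t)\,dt .$$

The part of $\sinh^2(t+r_0)$ that is even in $t$ is $\sinh^2t+(u_\parallel^2/c^2)\cosh2t$. By Eqs. (6) and (7),

$$\frac{dN}{d\Omega}(\mathbf e)+\frac{dN}{d\Omega}(-\mathbf e)=\frac{N}{2\pi}\big[\Psi(W)-2u_\parallel^2\,\Psi'(W)\big]. \tag{8}$$

For a source moving along the beam, $u_\parallel=\sinh Y\tanh\eta$ and $W=\sinh^2Y/\cosh^2\eta$. The even part of the density, $h_e(\eta)=[h(\eta)+h(-\eta)]/2$, is therefore

$$h_e(\eta)=\frac{N}{2\cosh^2\eta}\int\rho(dY)\big[\Psi(W)-2\sinh^2Y\tanh^2\eta\;\Psi'(W)\big]. \tag{9}$$

For a symmetric system such as Xe–Xe, $h=h_e$. The right side is a total derivative in $\eta$, and we obtain

$$\boxed{\,N(|\eta|<\eta_0)=N\tanh\eta_0\int\rho(dY)\,\Psi\Big(\frac{\sinh^2Y}{\cosh^2\eta_0}\Big).\,} \tag{10}$$

This formula holds for every $\rho$. Its derivation uses only the isotropy, smoothness and decay of $f_i$, so it is not restricted to Tsallis statistics. For one Boltzmann species, $\Psi=K_2(mc/T)/K_2(m/T)$.

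For massless particles $\Psi=1/(1+W)$, and

$$\frac{\tanh\eta}{1+\sinh^2Y/\cosh^2\eta}=\frac12\big[\tanh(\eta-Y)+\tanh(\eta+Y)\big]. \tag{11}$$

This corresponds to the additive rule $\eta=Y+\eta'$, where the rest-frame pseudorapidity $\eta'$ has the density $1/(2\cosh^2\eta')$. (If $\eta'$ is instead computed from the rapidity formula printed in Ref. [3], the rule gives $dN/dy$.) For massive particles $\Psi(W)<1/(1+W)$ when $W>0$. The additive rule thus overestimates every symmetric window multiplicity, unless all sources are at rest.

The massive case can nevertheless be reduced to Eq. (11). The $W$ plane cut along $(-\infty,-1]$ corresponds to $\mathrm{Re}\,c>0$. For $\mathrm{Re}\,c\ge0$ we have $|1+cE/\lambda|\ge\max(1,|c|E/\lambda)$. By the second form in Eq. (6), $\Psi$ is holomorphic for $\mathrm{Re}\,c>0$ and continuous up to the boundary except at $c=0$. At infinity it is $O(|c|^{1-n})$, where $n=\min_i n_i$.

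Near $c=0$, write $E\sqrt{E^2-m^2}\,\Theta(E-m)=E^2-m^2/2+R(E)$. The remainder $R$ is integrable on $(0,\infty)$, and $|f(cE)|\le C$. The first two terms are integrated by scaling for real $c$, and by analytic continuation otherwise. This gives

$$\Psi=\frac{Z}{c^2}-\frac{2\pi}{N}\sum_im_i^2\int_0^\infty f_i\,dE+O(|c|),\qquad Z=\frac1N\sum_i\mathcal N_i(0)>1. \tag{12}$$

So $\Psi-Z/(1+W)$ is bounded near $W=-1$ and is $O(1/W)$ at infinity. By Cauchy's formula it equals $\pi^{-1}\int_{-\infty}^{-1}\mathrm{Im}\,\Psi(W'+i0)\,dW'/(W'-W)$. With $W'=-1/a^2$,

$$\Psi(W)=\frac{Z}{1+W}-\int_0^1\frac{G(a)\,da}{1+a^2W}, \tag{13}$$

$$G(a)=\frac{2}{\pi a}\,\mathrm{Im}\,\Psi(-a^{-2}+i0)=\frac{8\kappa}{aN}\sum_j\int_0^\infty p^2\,\mathrm{Re}\,f_j\Big(i\kappa\sqrt{p^2+m_j^2}\Big)dp, \tag{14}$$

where $\kappa=\sqrt{1-a^2}/a$. The estimates above give $G=O(a^{n-2})$ as $a\to0$ and $G=O(\kappa)$ as $a\to1$. Thus $G$ is continuous on $[0,1]$ and vanishes at both ends. Setting $W=0$ gives $\int_0^1G\,da=Z-1$.

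Each term of Eq. (13) describes a massless source with $\sinh Y$ replaced by $a\sinh Y$. Eqs. (10) and (11) then give

$$h_e(\eta)=\frac N2\int\frac{\rho_{\rm app}(dY)}{\cosh^2(\eta-Y)}. \tag{15}$$

The apparent configuration $\rho_{\rm app}$ is an even, finite signed measure of total weight one. It is what an exact analysis with the additive rule would extract from the data.

Let $\mu$ and $\mu_{\rm app}$ be the distributions of $s=|\sinh Y|$ under $\rho$ and $\rho_{\rm app}$. They have the same weight at $s=0$. On $s>0$,

$$\boxed{\,\mu_{\rm app}=Z\mu-\mathcal G\mu,\qquad(\mathcal G\mu)(ds)=ds\int_{s'>s}G\Big(\frac s{s'}\Big)\frac{\mu(ds')}{s'}.\,} \tag{16}$$

All dependence on masses, thermal parameters and abundances is contained in this Volterra equation of the second kind.

## 3. Discussions and conclusions

We begin with the transverse momentum spectra. Eq. (2) is unchanged by

$$\cosh Y\to\alpha\cosh Y,\qquad T_i\to\alpha T_i,\qquad C_i\to C_i/\alpha, \tag{17}$$

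for any $\alpha$ that keeps all Lorentz factors at least one. This is the familiar effective temperature $T/\cosh Y$ of a moving source [7]. It is also the only degeneracy, apart from the sign of $Y$. To see this, put $x=\lambda/\cosh Y\in(0,\lambda]$ and let brackets denote averages over $\rho$. Then

$$S(m_T)=C\lambda m_T\Big\langle\frac{x^{n-1}}{(x+m_T)^n}\Big\rangle=C\lambda\sum_{k\ge0}\binom{-n}{k}\frac{\langle x^{n-1+k}\rangle}{m_T^{\,n-1+k}},$$

where the series converges for $m_T>\lambda$.

The function $S$ is analytic for $m_T>0$, so its values on an interval fix $n$ and all the numbers $C\lambda\langle x^{n-1+k}\rangle$. A finite measure on a bounded interval is determined by its moments. Since $x>0$, these numbers fix $C\lambda$ and the distribution of $x$. Two models with equal spectra are therefore related by Eq. (17). The factor $\alpha$ is common to all species, because no probability distribution on $(0,\infty)$ is invariant under a nontrivial scaling.

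For the rescaled model, Eqs. (6) and (10) give

$$N(|\eta|<\eta_0)=\tanh\eta_0\sum_i\Big\langle\frac{\mathcal N_i(m_ic_\alpha)}{c_\alpha^2}\Big\rangle,\qquad c_\alpha^2=\frac{\tanh^2\eta_0}{\alpha^2}+\frac{\cosh^2Y}{\cosh^2\eta_0}, \tag{18}$$

where $\mathcal N_i$ and the average refer to the original model. Since $\mathcal N_i$ is decreasing, this multiplicity increases strictly with $\alpha$. *The midrapidity $p_T$ spectra of the emitted species, together with their summed multiplicity in one window $|\eta|<\eta_0$, determine all $T_i$, $q_i$, $C_i$ and the whole distribution of $|Y|$.*

We next use the pseudorapidity spectrum alone, at first with known $m_i$, $T_i$, $q_i$ and abundance ratios. Replace $\tanh\eta$ in $\cosh^2\eta\,h(\eta)$ by a complex variable $z$. Let $H_+(z)$ and $H_-(z)$ be the contributions of $Y\ge0$ and $Y<0$ in Eq. (3). For $Y\ge0$ and $\mathrm{Re}\,z<1$, the argument $w$ of $F$ satisfies

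$$\mathrm{Re}\,w\ge E\,[1-\max(\mathrm{Re}\,z,0)],\qquad |F(w)|\le C\lambda\,(1+\mathrm{Re}\,w/\lambda)^{1-n}. \tag{19}$$

Hence $H_+$ is holomorphic for $\mathrm{Re}\,z<1$ and bounded for $\mathrm{Re}\,z\le1/2$. Likewise, $H_-$ is holomorphic for $\mathrm{Re}\,z>-1$ and bounded for $\mathrm{Re}\,z\ge-1/2$. In particular $h$ is real-analytic, so its values on an interval fix it everywhere and fix $N$. Eq. (15) then gives $\rho_{\rm app}$ through

$$\int e^{i\omega Y}\rho_{\rm app}(dY)=\frac{\sinh(\pi\omega/2)}{N\pi\omega/2}\int e^{i\omega\eta}h_e(\eta)\,d\eta. \tag{20}$$

The Mellin transform of Eq. (16) is

$$\int_{s>0}s^{i\tau}\mu_{\rm app}(ds)=\Big[Z-\int_0^1G(a)\,a^{i\tau}da\Big]\int_{s>0}s^{i\tau}\mu(ds).$$

The bracket is real-analytic in $\tau$ and equals one at $\tau=0$, so its real zeros are isolated. The last factor is continuous, and is therefore fixed for all real $\tau$. Thus $h$ determines $\mu$. By linearity, a finite signed configuration with $h=0$ has $\mu=0$.

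It remains to separate $Y$ from $-Y$. Suppose that $\rho_1$ and $\rho_2$ give the same $h$, and form $H_\pm$ for $\rho_1-\rho_2$. Then $H_+=-H_-$ in the strip $|\mathrm{Re}\,z|<1$. These two functions join into a bounded entire function, which is constant by Liouville's theorem.

A constant is the contribution of a source at rest. Subtracting such a source from the $Y\ge0$ part of $\rho_1-\rho_2$ leaves a measure on $Y\ge0$ with $h=0$. It has $\mu=0$, so it vanishes. In the same way, the $Y<0$ part plus that source vanishes. Hence $\rho_1=\rho_2$. *The density $dN/d\eta$ of unidentified particles on any interval determines $\rho$. No functional form, symmetry or bounded support has to be assumed.*

For $|Y|\le L$ the inversion is explicit. Put $s_L=\sinh L$ and $G_*=\max|G|$. By induction on $j\ge1$, for a measure $\nu$ on $(0,s_L]$ with total variation $\|\nu\|$, the density of $\mathcal G^j\nu$ is bounded in modulus by

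$$\frac{\|\nu\|\,G_*^{\,j}\,[\ln(s_L/s)]^{j-1}}{(j-1)!\;s}.$$

The iteration of Eq. (16) therefore converges at every $s>0$, for any masses:

$$\mu=\sum_{j\ge0}Z^{-j-1}\,\mathcal G^j\mu_{\rm app}. \tag{21}$$

For the configurations of Ref. [3], the thermal information is not needed at all. Let $\rho$ be symmetric and consist of finitely many bounded uniform cylinders and finitely many point sources at $Y\ne0$. Eq. (20) gives $\rho_{\rm app}$ without using any thermal parameter. Because $G$ is continuous and $G(1)=0$, the measure $\mathcal G\mu$ has a continuous density on $s>0$. So, for $Y>0$, the point sources and density jumps of $\rho_{\rm app}$ lie exactly where those of $\rho$ lie, and are larger by the common factor $Z$.

A step function that vanishes at large $Y$ is fixed by its jumps. We thus recover $Z\rho$, and its total weight gives $Z$. *The pseudorapidity density alone determines the cylinder edges, the density between them, and the positions and weights of the leading-particle sources, even if the masses, temperatures, Tsallis parameters and abundances are all unknown.* Since $Z>1$, the argument also shows that no choice of cylinders and leading sources in the additive rule reproduces the exact spectrum.

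The size of the mass effect can be read from the moments. Expand $\Psi(W)=\sum_kM_k(-W)^k$. For bounded $\rho$, Eqs. (13) and (16) give

$$\langle\sinh^{2k}Y\rangle_{\rm app}=M_k\,\langle\sinh^{2k}Y\rangle,\qquad M_k=Z-\int_0^1G(a)\,a^{2k}da. \tag{22}$$

Expanding $(1+W)\Psi$ by Eq. (5) gives

$$M_k-M_{k-1}=\frac{4\pi}{N\,k!}\sum_im_i^{2k}\int_0^\infty p^2\Big(-\frac1{2E}\frac d{dE}\Big)^kf_i\;dp>0.$$

The sign follows because the operator maps each $E^{-j}(1+E/\lambda)^{-l}$, with $j\ge0$ and $l>0$, to a positive combination of such terms. For $k=1$, a partial integration in $p$ evaluates the integral. Thus

$$1=M_0<M_1<M_2<\dots\to Z,\qquad M_1=1+\tfrac12\,\overline{m^2/p^2}, \tag{23}$$

where the bar is the average over particles in the source rest frame. *The additive rule overestimates every even moment of $\sinh Y$, by a factor that does not depend on the configuration.*

Table 1 lists $Z$ and $M_1$ for the 0–5% Xe–Xe parameters of Ref. [3]. The values for a mixture are the yield-weighted means. For any $\pi$, $K$, $p$ composition, the apparent $\langle\sinh^2Y\rangle$ is too large by more than 17%. The apparent weight of a leading-particle point source is too large by more than 23%. These numbers indicate the size of the effect, but the temperatures of Ref. [3] would have to be refitted with Eq. (2) in a full analysis.

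Uniqueness refers to exact data, so we now find the effect of errors. Fix the thermal parameters, $L$ and an acceptance $|\eta|\le\eta_0$. Let $d(\rho_1,\rho_2)$ be the area between two cumulative distributions, which is the Wasserstein distance. Let $D(\varepsilon)$ be the supremum of $d$ over symmetric configurations on $[-L,L]$ with $|h_1-h_2|\le N\varepsilon$ in the acceptance. We use the moment-comparison method of statistics [16, 17], where logarithmic rates are known for ordinary convolutions [18]. Below, $A$ denotes constants that depend only on the fixed quantities.

For the upper bound, put $\Delta(U)=\int\Psi(U\sinh^2Y)\,(\rho_1-\rho_2)(dY)$. By Eq. (10) and $\eta\coth\eta\le1+\eta$, we have $|\Delta|\le2(1+\eta_0)\varepsilon$ on the segment $\cosh^{-2}\eta_0\le U\le1$. By Eq. (13), $\Delta$ is holomorphic and bounded by $A$ for $\mathrm{Re}\,U>-1/(2s_L^2)$.

The two-constants theorem [19] gives $|\Delta(U)|\le A\varepsilon^{\beta(U)}$, where $\beta(U)$ is the harmonic measure of the segment in this half-plane. On the disc $|U|\le1/(4s_L^2)$, this exponent has a positive lower bound $\beta$. Cauchy's inequality and $M_k\ge1$ then give

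$$\big|\langle t^{2k}\rangle_1-\langle t^{2k}\rangle_2\big|\le A\,4^k\varepsilon^\beta,\qquad t=\sinh Y/s_L .$$

The distance $d$ is the supremum of $\langle g\rangle_1-\langle g\rangle_2$ over even functions $g(Y)$ with $|g'|\le1$ and $g(0)=0$. Such a function has Lipschitz constant at most $s_L$ in $t\in[-1,1]$. By Jackson's theorem [20], it lies within $A/J$ of an even polynomial in $t$ of degree at most $2J$. This polynomial is bounded by $A$ on $[-1,1]$. By Bernstein's lemma [19], it is bounded by $A(1+\sqrt2)^{2J}<A\,6^J$ on the unit circle, and so are its coefficients. Hence

$$d\le A/J+A\,24^J\varepsilon^\beta .$$

The choice $J=\lfloor\beta\ln(1/\varepsilon)/(2\ln24)\rfloor$ gives $d\le A/\ln(1/\varepsilon)$.

For the lower bound, put $Y=L\cos\phi$ with $0\le\phi\le\pi$, and take the symmetric configurations $\rho_\pm=(1\pm\cos2J\phi)\,d\phi/\pi$. Their distance is

$$d=\frac{L}{\pi J}\int_0^\pi|\sin2J\phi|\sin\phi\,d\phi\ge\frac{L}{\pi J}\int_0^\pi\sin^2(2J\phi)\sin\phi\,d\phi\ge\frac L{\pi J}.$$

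For $|\mathrm{Im}\,Y|\le\pi/4$ we have $\mathrm{Re}\sinh^2Y\ge-1/2$. By Eq. (13), the integrand of Eq. (9) is therefore holomorphic and bounded for $|\mathrm{Im}\,\phi|\le b$, where $L\sinh b=\pi/4$, uniformly in real $\eta$. The difference of the two spectra is proportional to its Fourier coefficient of order $2J$, and is at most $ANe^{-2bJ}$. Taking $J=\lceil\ln(A/\varepsilon)/(2b)\rceil$ makes this at most $N\varepsilon$. So there are positive constants $A_1$ and $A_2$ such that, for small $\varepsilon$,

$$\frac{A_1}{\ln(1/\varepsilon)}\le D(\varepsilon)\le\frac{A_2}{\ln(1/\varepsilon)}. \tag{24}$$

*The configuration depends continuously on the data, and the logarithmic rate cannot be improved, even with full acceptance.* Fine details of a fitted configuration therefore rest on the assumed shape.

Finally, the sources may also move transversely. Let

$$\mathbf u=(\sinh\chi\cos\varphi,\ \sinh\chi\sin\varphi,\ \cosh\chi\sinh Y),\qquad\chi=\sigma\chi_0 .$$

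Here $\varphi$ is uniform, $\chi_0$ has a given bounded distribution, $\sigma$ is a given flow strength, and $\varphi$, $\chi_0$, $Y$ are independent. For a bounded symmetric $\rho$, Eq. (8) gives $\cosh^2\eta\,h=(N/2)\langle\Psi-2u_\parallel^2\Psi'\rangle$, averaged over all three variables. At polar angle $\theta$,

$$u_\parallel=\sinh\chi\cos\varphi\sin\theta+\cosh\chi\sinh Y\cos\theta,$$
$$W=\sinh^2\chi\sin^2\varphi+(\sinh\chi\cos\varphi\cos\theta-\cosh\chi\sinh Y\sin\theta)^2 .$$

The average is analytic in $\theta$, including at $\theta=0$, so the data on an interval fix its Taylor coefficients there.

The rapidity $Y$ enters $W$ only through $\sinh Y\sin\theta$. After averaging over $\varphi$ and $\chi_0$, the coefficient of $\theta^{2k}$ is thus a polynomial in $\sinh^2Y$ of degree at most $k+1$. Its leading coefficient is real-analytic in $\sigma$. At $\sigma=0$ it is a nonzero multiple of $M_{k+1}$, so it vanishes only at isolated values of $\sigma$. If none of these leading coefficients vanishes, the moments $\langle\sinh^{2k}Y\rangle$ follow recursively. *With known thermal parameters and transverse motion, $dN/d\eta$ determines every bounded symmetric configuration, except possibly at countably many flow strengths.* We have not shown that this exceptional set is empty.

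In summary, Eq. (10) gives the pseudorapidity spectrum of the multisource thermal model with the momentum integral done exactly. Eqs. (20) and (21) recover a bounded symmetric configuration from that spectrum, and Eq. (24) gives the attainable accuracy. For isotropic Tsallis sources moving along the beam, the longitudinal configuration is uniquely determined by the charged-particle spectrum. For symmetric cylinders and leading-particle sources, this requires no knowledge of the thermal parameters.

## References

[1] ALICE Collaboration, Phys. Lett. B 790, 35 (2019), arXiv:1805.04432.

[2] CMS Collaboration, Phys. Lett. B 799, 135049 (2019), arXiv:1902.03603.

[3] Z.-L. Guo, B.-C. Li and H.-W. Dong, arXiv:1906.03920.

[4] C. Tsallis, J. Stat. Phys. 52, 479 (1988).

[5] J. Cleymans and D. Worku, Eur. Phys. J. A 48, 160 (2012).

[6] B.-C. Li et al., Phys. Rev. D 89, 054014 (2014), arXiv:1403.4025.

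[7] E. Schnedermann, J. Sollfrank and U. Heinz, Phys. Rev. C 48, 2462 (1993).

[8] L. Marques, J. Cleymans and A. Deppman, Phys. Rev. D 91, 054025 (2015), arXiv:1501.00953.

[9] Y. Gao, H. Zheng, L. L. Zhu and A. Bonasera, Eur. Phys. J. A 53, 197 (2017), arXiv:1706.03693.

[10] J. Q. Tao et al., J. Phys. G 48, 105102 (2021).

[11] T. Csörgő, G. Kasza, M. Csanád and Z.-F. Jiang, Universe 4, 69 (2018), arXiv:1805.01427.

[12] ALICE Collaboration, arXiv:2204.10210.

[13] A. Deppman, T. Bhattacharyya, M. Rybczyński, G. Wilk and Z. Włodarczyk, arXiv:2611.03757.

[14] E. Schnedermann, arXiv:nucl-th/9402004.

[15] T. Bhattacharyya, J. Cleymans and S. Mogliacci, Phys. Rev. D 94, 094026 (2016), arXiv:1608.08965.

[16] W. Kong and G. Valiant, Ann. Statist. 45, 2218 (2017).

[17] F. Han, Z. Miao and Y. Shen, arXiv:2112.02421.

[18] J. Dedecker and B. Michel, arXiv:1302.6103.

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

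[20] R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993).

**Table 1.** The factors $Z=\mathcal N(0)/\mathcal N(m)$ and $M_1=1-m\,\mathcal N'(m)/[2\mathcal N(m)]$ for single species, evaluated from Eq. (4). The values of $T$ and $q$ are those of Ref. [3] for 0–5% Xe–Xe collisions. Masses and temperatures are in GeV.

| Species | $m$ | $T$ | $q$ | $Z$ | $M_1$ |
|:---:|:---:|:---:|:---:|:---:|:---:|
| $\pi$ | 0.1396 | 0.101 | 1.141 | 1.24 | 1.18 |
| $K$ | 0.4937 | 0.202 | 1.080 | 1.96 | 1.50 |
| $p$ | 0.9383 | 0.382 | 1.022 | 2.37 | 1.67 |
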